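\documentclass[oneside,11pt,reqno]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb,mathtools}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}


\begin{document}

\title[Ergodicity of Principal Algebraic Actions]{Trees, Zero Divisors and Ergodicity\\ of Principal Algebraic Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the countable groups over which a non-zero-divisor of the integral group ring can define a nonergodic principal algebraic action. All these groups are virtually free, and the modular group is among them. We also prove that ergodicity of all principal actions of all noncyclic torsion-free groups is equivalent to the zero divisor conjecture for integral group rings.
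\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout this paper $\Gamma$ is a countably infinite discrete group. We regard the elements of the group rings $\Z\Gamma\subset\Q\Gamma$ as finitely supported functions on $\Gamma$. The \emph{augmentation} $\epsilon(g)$ of $g\in\Q\Gamma$ is the sum of its coefficients. Inversion in $\Gamma$ extends linearly to an involution $g\mapsto g^*$. For a matrix $f=(f_{ij})$ over $\Q\Gamma$ we put $f^*=(f_{ji}^*)$.

An $m\times n$ matrix $f$ over $\Z\Gamma$ determines a countable left $\Z\Gamma$-module and a compact abelian group,
\begin{equation}\label{eq:Mf}
M_f=(\Z\Gamma)^n/(\Z\Gamma)^mf,\qquad X_f=\widehat{M_f}\subset(\mathbb{T}^n)^\Gamma ,
\end{equation}
where $\mathbb T=\mathbb R/\Z$ and vectors are written as rows. The left shift restricts to an action $\lambda_f$ of $\Gamma$ by automorphisms of $X_f$. This action is called \emph{principal} if $m=n=1$. Ergodicity will always refer to Haar measure. By \cite[Lemma 1.2 and Theorem 1.6]{Schmidt},
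\begin{equation}\label{eq:criterion}
\lambda_f\text{ is ergodic}\iff\text{every nonzero element of $M_f$ has infinite $\Gamma$-orbit}.
\end{equation}
The same criterion holds for the restriction of $\lambda_f$ to a subgroup.

\begin{definition}\label{d:injective}
An $m\times n$ matrix $f$ over $\Z\Gamma$ is \emph{injective} if $vf\ne0$ for every nonzero $v\in(\Z\Gamma)^m$. For $m=n=1$ this says that $f$ is not a right zero divisor. The group $\Gamma$ is \emph{principally ergodic} if $\lambda_f$ is ergodic for every $f\in\Z\Gamma$.
\end{definition}

The group $\Z$ is not principally ergodic, because of the cyclotomic polynomials, whereas $\Z^d$ is principally ergodic for $d\ge2$. The notion is due to Hayes. He established the property for nonabelian free groups, for noncyclic torsion-free nilpotent groups, and for groups which are not finitely generated (see \cite[Section 1]{LPS}).

Li, Peterson and Schmidt \cite{LPS} proved two general results. Firstly, $\lambda_f$ is ergodic if $\Gamma$ is not virtually cyclic and right multiplication by $f\in\Z\Gamma$ is injective on $\ell^2(\Gamma)$. Secondly, it is enough that $f$ is not a right zero divisor if $\Gamma$ has a finitely generated subgroup with one end, or a nonamenable subgroup whose first $\ell^2$-Betti number vanishes. They observed that every noncyclic torsion-free group satisfying Linnell's analytic zero divisor conjecture \cite{Linnell} is therefore principally ergodic. These results leave two questions open.
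\begin{enumerate}
\item[(a)] Is $\lambda_f$ ergodic whenever $\Gamma$ is not virtually cyclic and $f$ is not a right zero divisor? If not, which groups are the exceptions?
\item[(b)] Can principal ergodicity of noncyclic torsion-free groups be established independently of the zero divisor conjectures?
\end{enumerate}

We answer both questions. The answer to the first part of (a) is negative. For the modular group $\langle a,b\mid a^2=b^3=1\rangle$, the element
\[
f=2+a+b+b^2
\]
is not a zero divisor on either side, but $\lambda_f$ is not ergodic (Example \ref{e:modular}). In general, an injective matrix with $m$ rows and a nonergodic action exists if and only if $\Gamma$ is finitely generated and virtually free and $m\ge d(\Gamma)$, where $d(\Gamma)$ is a positive integer defined in terms of first cohomology (Corollary \ref{c:notvf} and Theorem \ref{t:vf}). The exceptions in (a) are thus the finitely generated virtually free groups with $d(\Gamma)=1$. Every infinite amalgam of two finite groups and every HNN extension of a finite group has $d(\Gamma)=1$, and no group of Euler characteristic $\le-1$ does. In Section \ref{s:examples} we calculate $d(\Gamma)$ for all free products of finite and free groups, and for all direct products of a free and a finite group.

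The exclusion of groups which are not virtually free rests on the cocycle used in \cite{LPS}, to which we apply the Almost Stability Theorem of Dicks and Dunwoody \cite{DD}. Obtaining a tree from a cocycle in this way is the idea behind Dunwoody's theorem on groups of cohomological dimension one \cite{Dunwoody}. For principal actions of accessible groups this step also follows from \cite{LPS}; our argument does not require accessibility.

The answer to (b) is negative as well. In Section \ref{s:zero} we use an arbitrary zero divisor in $\Z G$, with $G$ finitely generated, to construct a nonergodic principal action of a Cartesian power of $G*\Z$. It follows that principal ergodicity of all noncyclic torsion-free groups is \emph{equivalent} to Kaplansky's zero divisor conjecture over $\Z$ (Theorem \ref{t:kaplansky}).

\section{Stabilizers of characters}\label{s:stabilizers}

In this section we fix an injective $m\times n$ matrix $f$ over $\Z\Gamma$. Let $h\in(\Z\Gamma)^n$ represent a nonzero element $\bar h\in M_f$, and let $\Delta\subset\Gamma$ be the stabilizer of $\bar h$. As in \cite[Section 3]{LPS}, injectivity of $f$ allows us to define a map $c\colon\Delta\to(\Z\Gamma)^m$ by
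\begin{equation}\label{eq:c}
(\delta-1)h=c(\delta)f,
\end{equation}
and it implies that
\begin{equation}\label{eq:cocycle}
c(\delta\sigma)=c(\delta)+\delta c(\sigma)\qquad\text{for all }\delta,\sigma\in\Delta .
\end{equation}

\begin{theorem}\label{t:tree}
If $f$ is injective, then the stabilizer of every nonzero element of $M_f$ acts on a tree with finite vertex stabilizers.
\end{theorem}

The tree comes from the following result. Two functions on a set $E$ are \emph{almost equal} if they differ at only finitely many points. An action of a group $\Delta$ on $E$ induces an action on functions, given by $(\delta w)(x)=w(\delta^{-1}x)$.

\begin{lemma}[Almost Stability Theorem, {\cite[Theorem III.8.5]{DD}}]\label{l:AST}
Let a group $\Delta$ act on a set $E$ with finite stabilizers, let $Z$ be a nonempty set, and let $\mathcal V\subset Z^E$ be a $\Delta$-invariant almost equality class. Then $\Delta$ acts, with finite edge stabilizers, on a tree whose vertex set is the $\Delta$-set $\mathcal V$.
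\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:tree}]
The group $\Delta$ acts freely on $E=\Gamma\times\{1,\dots,m\}$ by left translation, and $(\Z\Gamma)^m$ is the module of finitely supported functions in $\Z^E$. Choose a set $E_0\subset E$ of orbit representatives and define $w\in\Z^E$ by
\[
w(\delta^{-1}e)=c(\delta)(e),\qquad \delta\in\Delta,\ e\in E_0 .
\]
For $\sigma,\delta\in\Delta$ and $e\in E_0$, equation \eqref{eq:cocycle} gives
\[
(\sigma w-w)(\delta^{-1}e)=c(\delta\sigma)(e)-c(\delta)(e)=c(\sigma)(\delta^{-1}e).
\]
Thus $\sigma w-w=c(\sigma)$ has finite support, and the almost equality class $\mathcal V=w+(\Z\Gamma)^m$ is $\Delta$-invariant. By Lemma \ref{l:AST} it is the vertex set of a tree on which $\Delta$ acts.

Suppose that $\delta$ fixes the vertex $w+b$, where $b\in(\Z\Gamma)^m$. Then $c(\delta)+(\delta-1)b=0$, so $\delta$ fixes $h+bf$ by \eqref{eq:c}. The vector $h+bf$ has finite support, and it is nonzero because $\bar h\ne0$. Only finitely many elements of $\Gamma$ can fix it.
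\end{proof}

We recall that a finitely generated group is virtually free if and only if it acts on a tree with finite vertex stabilizers. In that case it is the fundamental group of a finite graph of finite groups (\cite{KPS}, \cite[Section II.2.6]{Serre}, \cite[Section IV.1]{DD}). Finite groups count as virtually free.

\begin{corollary}\label{c:notvf}
Let $f$ be an injective matrix over $\Z\Gamma$.
\begin{enumerate}
\item The restriction of $\lambda_f$ to any finitely generated subgroup which is not virtually free is ergodic.
\item If $\lambda_f$ is not ergodic, then $\Gamma$ is finitely generated and virtually free.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\Lambda\subset\Gamma$ be a finitely generated subgroup which does not act ergodically. By \eqref{eq:criterion}, a subgroup of finite index in $\Lambda$ fixes a nonzero element of $M_f$. This subgroup is finitely generated, so it is virtually free by Theorem \ref{t:tree}. Hence $\Lambda$ is virtually free.

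(2) In view of (1), only finite generation has to be proved; this part is due to Hayes (cf.\ \cite{LPS}). Let $\bar h\ne0$ have finite orbit, and let $\Gamma_0$ be the subgroup generated by the supports of the entries of $f$ and $h$. Then
\[
M_f=\bigoplus\nolimits_{\gamma\Gamma_0\in\Gamma/\Gamma_0}\gamma M_0,\qquad\text{where}\quad \bar h\in M_0=(\Z\Gamma_0)^n/(\Z\Gamma_0)^mf .
\]
The orbit of $\bar h$ contains a nonzero element of each summand. Therefore $\Gamma_0$ has finite index in $\Gamma$, and $\Gamma$ is finitely generated.
\end{proof}

For the remaining groups we may work with rational coefficients. We call a left $\Q\Gamma$-module \emph{periodic} if it is nonzero and finite-dimensional, and if $\Gamma$ acts on it through a finite quotient.

\begin{lemma}\label{l:rational}
Suppose that $\Gamma$ is finitely generated and that $f$ is injective. Then $\lambda_f$ is nonergodic if and only if $\Q\otimes M_f=(\Q\Gamma)^n/(\Q\Gamma)^mf$ has a periodic submodule.
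\end{lemma}

\begin{proof}
Let $\bar h\ne0$ have finite orbit, so that its stabilizer $\Delta$ is infinite. We claim that $\bar h$ has infinite additive order. Otherwise $kh=bf$ for some $k\ge1$ and $b\in(\Z\Gamma)^m$. By \eqref{eq:c} and injectivity, $(\delta-1)b=kc(\delta)$ for all $\delta\in\Delta$. The reduction of $b$ modulo $k$ is then $\Delta$-invariant and finitely supported, hence zero. This yields $h=(b/k)f\in(\Z\Gamma)^mf$, a contradiction. The orbit of $\bar h$ therefore spans a periodic submodule of $\Q\otimes M_f$.

Conversely, a periodic submodule contains a nonzero vector $1\otimes x$ with $x\in M_f$. The stabilizer of this vector has finite index, so it has a finite set of generators $\delta_1,\dots,\delta_l$. Each $(\delta_i-1)x$ has finite additive order. For a suitable $k\ge1$, the nonzero element $kx$ is thus fixed by all $\delta_i$, and \eqref{eq:criterion} applies.
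\end{proof}

\section{Nonergodic actions of virtually free groups}\label{s:vf}

Let $\Gamma$ now be infinite, finitely generated and virtually free, and put $A=\Q\Gamma$. We write $\Gamma$ as the fundamental group of a finite graph of finite groups, with vertex groups $G_v$ and edge groups $G_e$. Each unoriented edge is counted once. The Euler characteristic of $\Gamma$ is
\[
\chi(\Gamma)=\sum\nolimits_v|G_v|^{-1}-\sum\nolimits_e|G_e|^{-1}.
\]

Tensoring the augmented rational chain complex of the Bass--Serre tree with a left $A$-module $V$, we obtain an exact sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow\bigoplus\nolimits_eA\otimes_{\Q G_e}V\longrightarrow\bigoplus\nolimits_vA\otimes_{\Q G_v}V\longrightarrow V\longrightarrow0 .
\end{equation}
By Maschke's theorem this is a projective resolution. Hence $\Ext^2_A$ vanishes identically, and submodules of projective $A$-modules are projective. If $V$ is finite-dimensional, then \eqref{eq:resolution} shows that $V$ is finitely presented and that the right $A$-module $\Ext^1_A(V,A)$ is finitely generated.

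\begin{definition}\label{d:d}
We denote by $d(\Gamma)$ the least $m\ge1$ for which there is a periodic module $V$ such that the right $A$-module $\Ext^1_A(V,A)$ can be generated by $m$ elements.
\end{definition}

\begin{theorem}\label{t:vf}
Let $\Gamma$ be infinite, finitely generated and virtually free. For every $m\ge1$ the following conditions are equivalent.
\begin{enumerate}
\item For some $n\ge1$ there is an injective $m\times n$ matrix $f$ over $\Z\Gamma$ such that $\lambda_f$ is not ergodic.
\item There is an injective $m\times m$ matrix $f=f^*$ over $\Z\Gamma$ such that $\lambda_f$ is not ergodic.
\item $m\ge d(\Gamma)$.
\end{enumerate}
\end{theorem}

An injective self-adjoint matrix is not a zero divisor on either side. The theorem is a consequence of two lemmas, the first of which is the standard construction of a universal extension.

\begin{lemma}\label{l:extension}
Let $V$ be a periodic module. Then $\Ext^1_A(V,A)$ can be generated by $m$ elements if and only if there is an exact sequence
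\begin{equation}\label{eq:extension}
0\longrightarrow A^m\longrightarrow P\longrightarrow V\longrightarrow0
\end{equation}
in which $P$ is projective.
\end{lemma}

\begin{proof}
Extensions \eqref{eq:extension}, with $P$ arbitrary, are classified by the $m$-tuples
\[
(\xi_1,\dots,\xi_m)\in\Ext^1_A(V,A)^m=\Ext^1_A(V,A^m).
\]
Each of them gives an exact sequence of right $A$-modules
\[
\Hom_A(A^m,A)\longrightarrow\Ext^1_A(V,A)\longrightarrow\Ext^1_A(P,A)\longrightarrow0,
\]
whose first map sends the coordinate projections to $\xi_1,\dots,\xi_m$. The $\xi_i$ therefore generate $\Ext^1_A(V,A)$ if and only if $\Ext^1_A(P,A)=0$.

The last condition holds if $P$ is projective. Conversely, assume that it holds. As an extension of finitely presented modules, $P$ is finitely presented. Thus $P\cong A^k/Q$, where $Q$ is finitely generated and projective. Since $Q$ is a direct summand of a free module of finite rank, $\Ext^1_A(P,Q)=0$. The surjection $A^k\to P$ splits, and $P$ is projective.
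\end{proof}

\begin{lemma}\label{l:selfadjoint}
Suppose that $V$ is periodic and that $P$ in \eqref{eq:extension} is projective. Then $V$ embeds in $A^m/A^mf$ for some injective self-adjoint $m\times m$ matrix $f$ over $\Z\Gamma$.
\end{lemma}

\begin{proof}
We regard $P$ as a submodule of some $A^k$. The map $A^m\to P$ is then right multiplication by an $m\times k$ matrix $p$ over $A$. For $x\in A^k$, the coefficient of $xx^*$ at $1_\Gamma$ is the sum of the squares of all coefficients of $x$, so that
\begin{equation}\label{eq:positive}
xx^*=0\quad\Longrightarrow\quad x=0 .
\end{equation}
Put $f=pp^*$. If $v\in A^m$ and $vf=0$, then $(vp)(vp)^*=0$. Hence $vp=0$, and therefore $v=0$.

Consider the homomorphism $j\colon P\to A^m$ given by $j(x)=xp^*$. We claim that it is injective. If $j(x)=0$, then $px^*=0$. The homomorphism $y\mapsto yx^*$ from $P$ to $A$ then vanishes on $A^mp$, so it factors through $V$. But $\Hom_A(V,A)=0$, since no nonzero element of $A$ has finite orbit. Taking $y=x$ we obtain $xx^*=0$, and $x=0$ by \eqref{eq:positive}.

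As $j(A^mp)=A^mf$, the map $j$ induces an embedding of $V=P/A^mp$ in $A^m/A^mf$. Multiplying $f$ by a positive integer clears its denominators and leaves $A^mf$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vf}]
Assume (1). By Lemma \ref{l:rational}, $A^n/A^mf$ has a periodic submodule $V$. Its preimage $P\subset A^n$ is projective, and $A^mf\cong A^m$. Lemma \ref{l:extension} now gives (3). The implication (3)$\Rightarrow$(2) follows from Lemmas \ref{l:extension}, \ref{l:selfadjoint} and \ref{l:rational}, and (2)$\Rightarrow$(1) is trivial.
\end{proof}

The case $m=1$, combined with Corollary \ref{c:notvf}, answers question (a).

\begin{corollary}\label{c:answer}
For any countably infinite group $\Gamma$ the following conditions are equivalent.
\begin{enumerate}
\item The action $\lambda_f$ is nonergodic for some $f\in\Z\Gamma$ which is not a right zero divisor.
\item The action $\lambda_f$ is nonergodic for some $f\in\Z\Gamma$ which is neither a left nor a right zero divisor.
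\item The group $\Gamma$ is finitely generated and virtually free, and $d(\Gamma)=1$. \qed
\end{enumerate}
\end{corollary}

The next proposition estimates $d(\Gamma)$ in terms of the graph of groups. All dimensions are taken over $\Q$.

\begin{proposition}\label{p:bounds}
Let $V$ be a periodic module such that $\Ext^1_A(V,A)$ can be generated by $m$ elements. Then every finite-dimensional $A$-module $W$ satisfies
\begin{equation}\label{eq:inequality}
m\dim W\ge\dim\Hom_\Gamma(V,W)+\sum_e\dim\Hom_{G_e}(V,W)-\sum_v\dim\Hom_{G_v}(V,W).
\end{equation}
Moreover,
\begin{equation}\label{eq:chi}
m>-\chi(\Gamma)\dim V .
\end{equation}
If the graph of groups has $\ell$ edges, then
\begin{equation}\label{eq:bounds}
-\chi(\Gamma)<d(\Gamma)\le\ell .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:resolution}, the right hand side of \eqref{eq:inequality} is the dimension of $\Ext^1_A(V,W)$. By Lemma \ref{l:extension}, this space is a quotient of $\Hom_A(A^m,W)\cong W^m$. This proves \eqref{eq:inequality}.

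Choose a free normal subgroup $\Delta\subset\Gamma$ of finite index $N$ which acts trivially on $V$, and put $W=\Q[\Gamma/\Delta]$. For every finite subgroup $G\subset\Gamma$, the $\Q G$-module $W$ is free of rank $N/|G|$, so $\dim\Hom_G(V,W)=N\dim V/|G|$. Since $\Hom_\Gamma(V,W)\ne0$, inequality \eqref{eq:inequality} gives \eqref{eq:chi}. The lower bound in \eqref{eq:bounds} follows.

For the upper bound take the trivial module $V=\Q$. By \eqref{eq:resolution}, $\Ext^1_A(\Q,A)$ is a quotient of the direct sum of the $\ell$ modules $\Hom_A(\Q[\Gamma/G_e],A)$. Each of these is isomorphic to a principal right ideal, namely to $\bigl(\sum_{g\in G_e}g\bigr)A$.
\end{proof}

\section{Examples}\label{s:examples}

By \eqref{eq:bounds}, the free group $F_r$ of rank $r\ge1$ satisfies $d(F_r)=r$. If $\chi(\Gamma)\le-1$, then $d(\Gamma)\ge2$, and every injective $f\in\Z\Gamma$ defines an ergodic action. If the graph of groups has a single edge, then $d(\Gamma)=1$. This applies, for instance, to $\mathrm{SL}(2,\Z)$ and $\mathrm{GL}(2,\Z)$.

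\begin{example}\label{e:modular}
Let $\Gamma=\mathrm{PSL}(2,\Z)=\langle a,b\mid a^2=b^3=1\rangle$, and put
\[
h=1+a,\qquad h'=1+b+b^2,\qquad f=h+h'=f^* .
\]
For $v\in\Z\Gamma$ we have $\langle vf,v\rangle=\frac12\|vh\|_2^2+\frac13\|vh'\|_2^2$ in $\ell^2(\Gamma)$. Thus $vf=0$ implies $vh=vh'=0$. The elements of $\Gamma$ are the edges of the Bass--Serre tree, and these two equations say that the values of $v$ on the edges at any vertex add up to zero. Since a nonempty finite set of edges of a tree has a vertex of degree one, $v=0$. So $f$ is not a zero divisor.

In $M_f$ we have $\bar h=-\bar h'$, and this element is fixed both by $a$ and by $b$. It is nonzero, because $\epsilon(h)=2$ is not a multiple of $\epsilon(f)=5$. Hence $x\mapsto x_{1_\Gamma}+x_a$ is a nonconstant invariant function on $X_f$.
\end{example}

\begin{example}\label{e:freeproduct}
Let $\Gamma=G_1*\dots*G_k*F_r$, where $G_1,\dots,G_k$ are nontrivial finite groups, $k\ge1$, $r\ge0$ and $k+r\ge2$. Then
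\[
d(\Gamma)=k+r-1 .
\]
Indeed, $\Gamma$ is given by a graph with vertex groups $G_i$ and with $k+r-1$ trivial edge groups, which yields the upper bound. For the lower bound let $V$ and $m$ be as in Proposition \ref{p:bounds}.

Suppose that $\dim V\ge2$. Since $-\chi(\Gamma)\ge k/2+r-1\ge0$, inequality \eqref{eq:chi} gives $m>k+2r-2$, and hence $m\ge k+r-1$.

Suppose that $\dim V=1$. For each $i$ choose a nonzero finite-dimensional $\Q G_i$-module $W_i$ with $\Hom_{G_i}(V,W_i)=0$. After replacing these modules by multiples we may assume that they have the same underlying vector space $W$. Letting $F_r$ act trivially makes $W$ an $A$-module, and \eqref{eq:inequality} gives $m\ge k+r-1$.

In particular, the groups $(\Z/2\Z)*\Z$ and $(\Z/2\Z)*(\Z/2\Z)*(\Z/2\Z)$ are commensurable and have the same Euler characteristic, but only the first satisfies the conditions of Corollary \ref{c:answer}.
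\end{example}

\begin{example}\label{e:product}
Let $\Gamma=F_r\times G$, where $r\ge1$ and $G$ is finite. Write $\Q G$ as a product of matrix algebras over division algebras, and let $s$ be the largest matrix size which occurs. Then
\[
d(\Gamma)=\lceil r/s\rceil .
\]
To see this we use the graph with one vertex and $r$ loops, all of whose groups are equal to $G$.

Let $S$ be a simple $\Q G$-module belonging to a factor of size $s$, with $F_r$ acting trivially, and put $Q=A\otimes_{\Q G}S$. Then $Q^s$ is a direct summand of $A$, so $\Hom_A(Q,A)^s$ is a cyclic right module. By \eqref{eq:resolution}, $\Ext^1_A(S,A)$ is a quotient of $\Hom_A(Q,A)^r$. It can therefore be generated by $\lceil r/s\rceil$ elements.

Conversely, let $V$ and $m$ be as in Proposition \ref{p:bounds}. The $G$-isotypic components of $V$ are direct summands of the $A$-module $V$. We may thus assume that $V\cong(S')^l$ as a $\Q G$-module, where $S'$ is simple and belongs to a factor of size $s'\le s$ over a division algebra $D$. For $W=V$, inequality \eqref{eq:inequality} yields
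\[
mls'\dim D>(r-1)l^2\dim D .
\]
Hence $ms\ge r$.
\end{example}

\section{Principal ergodicity and the zero divisor conjecture}\label{s:zero}

We now allow $f$ to be a zero divisor and turn to question (b).

\begin{theorem}\label{t:kaplansky}
The following statements are equivalent.
\begin{enumerate}
\item For every torsion-free group $G$, the ring $\Z G$ has no nonzero zero divisors.
\item Every countable noncyclic torsion-free group is principally ergodic.
\end{enumerate}
\end{theorem}

The substance of this theorem is the following construction.

\begin{proposition}\label{p:construction}
Let $G$ be a finitely generated group such that $\Z G$ has nonzero zero divisors, and put $H=G*\Z$. For every sufficiently large $k$ there is an $f\in\Z[H^k]$ such that $M_f$ contains a nonzero element fixed by $H^k$.
\end{proposition}

We first put the zero divisors into a suitable position. Let $t$ be a generator of the free factor $\Z$ of $H$, and let $I=\ker\epsilon\subset\Q H$ be the augmentation ideal.

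\begin{lemma}\label{l:h}
There are nonzero $a,b\in\Z G$ with $ab=0$ such that the element $h=atb$ does not lie in $Ih$.
\end{lemma}

\begin{proof}
We begin by arranging that
\begin{equation}\label{eq:annihilator}
\epsilon(x)=0\quad\text{for every $x\in\Q G$ with $xa=0$}.
\end{equation}
Take any nonzero $a,b\in\Z G$ with $ab=0$. If \eqref{eq:annihilator} fails, there is an $a'\in\Z G$ with $a'a=0$ and $\epsilon(a')\ne0$. We then replace $(a,b)$ by $(a',a)$. The new pair satisfies \eqref{eq:annihilator}, because $\epsilon$ is multiplicative.

Suppose that $x\in\Q H$ and $xh=0$, and put $y=xa$. Then
\begin{equation}\label{eq:y}
yb=0\qquad\text{and}\qquad(yt)b=0 .
\end{equation}
Right multiplication by $b$ preserves the decomposition of $\Q H$ according to the cosets $\gamma G$, and it does not annihilate any element whose support is a single point. By \eqref{eq:y}, neither the support of $y$ nor that of $yt$ meets a coset $\gamma G$ in exactly one point.

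View $H$ as an HNN extension of $G$ over the trivial group. Its Bass--Serre tree has vertex set $H/G$ and edge set $H$, and the edge $\gamma$ runs from $\gamma G$ to $\gamma tG$. The support of $y$ is a finite set of edges. We have just seen that, at every vertex, both the number of outgoing and the number of incoming edges from this set are different from $1$. The set therefore has no vertex of degree one, and so it is empty.

Thus $xa=0$. Applying \eqref{eq:annihilator} on each coset $\gamma G$, we obtain $\epsilon(x)=0$. If $h=zh$ with $z\in I$, then $x=1-z$ contradicts this conclusion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:construction}]
Let $a$, $b$ and $h$ be as in Lemma \ref{l:h}. Fix a finite generating set $\Sigma$ of $H$ and put $\Omega=\{1,\dots,k\}\times\Sigma$. For $\omega=(i,\sigma)\in\Omega$, let $\gamma_\omega\in H^k$ have $\sigma$ in the $i$-th coordinate and the identity in all others. These elements generate $H^k$.

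If $k$ is large, we can choose for every $\omega=(i,\sigma)$ a partition $\{1,\dots,k\}\smallsetminus\{i\}=S_\omega\sqcup T_\omega$ in such a way that
\begin{equation}\label{eq:crossing}
T_\omega\cap S_{\omega'}\ne\varnothing\qquad\text{whenever }\omega\ne\omega' .
\end{equation}
Indeed, for independent uniformly random partitions the probability that \eqref{eq:crossing} fails is at most $(k|\Sigma|)^2(3/4)^{k-2}$, which tends to zero as $k\to\infty$.

Identify $\Z[H^k]$ with $(\Z H)^{\otimes k}$. For $\omega=(i,\sigma)$ we define $f_\omega=\bigotimes_jf_{\omega,j}$ and $g_\omega=\bigotimes_jg_{\omega,j}$ by
\[
(g_{\omega,j},f_{\omega,j})=
\begin{cases}
(1,\ (\sigma-1)h)&\text{if }j=i,\\
(at,\ b)&\text{if }j\in S_\omega,\\
(a,\ tb)&\text{if }j\in T_\omega .
\end{cases}
\]
Then $g_\omega f_\omega=(\gamma_\omega-1)h^{\otimes k}$. If $\omega\ne\omega'$, then $g_\omega f_{\omega'}=0$, since the factor of this tensor at any $j\in T_\omega\cap S_{\omega'}$ is $ab=0$. The element $f=\sum_{\omega\in\Omega}f_\omega$ therefore satisfies
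\[
(\gamma_\omega-1)h^{\otimes k}=g_\omega f\qquad\text{for every }\omega\in\Omega .
\]
Hence the class of $h^{\otimes k}$ in $M_f$ is fixed by $H^k$.

It remains to show that this class is nonzero. As $Ih$ is a left ideal of $\Q H$, the natural map
\[
\pi\colon(\Z H)^{\otimes k}\longrightarrow(\Q H/Ih)^{\otimes k}
\]
is a homomorphism of left $\Z[H^k]$-modules. Every $f_\omega$ has a factor in $Ih$, so $\pi$ vanishes on $\Z[H^k]f$. By Lemma \ref{l:h}, $\pi(h^{\otimes k})$ is a tensor power of a nonzero vector in a rational vector space. Thus $h^{\otimes k}\notin\Z[H^k]f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kaplansky}]
Assume (1). Let $\Gamma$ be countable, noncyclic and torsion-free, and let $f\in\Z\Gamma$. If $f=0$, then $\lambda_f$ is a Bernoulli action and hence ergodic. Otherwise $f$ is injective. If $\lambda_f$ were nonergodic, Corollary \ref{c:answer} would show that $\Gamma$ is finitely generated and virtually free, with $d(\Gamma)=1$. Its finite vertex groups would be trivial, so $\Gamma\cong F_r$ with $r=d(\Gamma)=1$, contrary to our assumption. This proves (2).

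If (1) fails, it fails for a finitely generated torsion-free group $G$. For large $k$ the group $(G*\Z)^k$ is countable, noncyclic and torsion-free. It is not principally ergodic, by Proposition \ref{p:construction} and \eqref{eq:criterion}.
\end{proof}

\begin{remarks}
(1) The implication (1)$\Rightarrow$(2) in Theorem \ref{t:kaplansky} uses the absence of zero divisors only for the group under consideration. It can also be deduced from \cite{LPS} together with the theorems of Stallings and Grushko. We do not decide whether the two equivalent statements are true.

\smallskip
(2) Proposition \ref{p:construction} applies to $G=\Z/2\Z$. For large $k$, the group $((\Z/2\Z)*\Z)^k$ is thus not principally ergodic, although it is finitely presented, has one end, and has no nontrivial finite normal subgroup. In particular, injectivity cannot be dropped from Corollary \ref{c:notvf}.

\smallskip
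(3) Beyond the families in Section \ref{s:examples} we do not have a closed formula for $d(\Gamma)$. Is $d(\Gamma)$ always the least $m$ for which some periodic module $V$ satisfies \eqref{eq:inequality} for all finite-dimensional $W$?
\end{remarks}

\end{document}
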